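\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclremarks}[theorem]{Concluding Remarks}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{A Short Proof of the Model Theorem for Representations of Hardy Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the model theorem of Muhly
and Solel \cite{MS05} for the completely non-coisometric (c.n.c.)
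representations of a $W^{\ast}$-correspondence $E$. The theorem says that such
a representation is unitarily equivalent to the canonical model built from its
characteristic function, that this function is a complete unitary invariant,
and that the functions which occur are exactly the pure and predictable ones
\cite[Theorems 3.25, 3.29, 3.38 and Lemma 3.31]{MS05}. We prove all of these
assertions, for an arbitrary correspondence, in Theorem \ref{main}.

Three strands of earlier work bear on our argument. The first is the original
proof, which descends from the work of Sz.-Nagy and Foia\c{s} \cite{SNF} on
contractions and of Popescu \cite{P89} on row contractions. It is the only
proof we know that covers general correspondences. Its hard part is to show
that a pure and predictable function is the characteristic function of its own
model. To do this, Muhly and Solel prove that the isometric representation in
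the model is a minimal dilation, by an induction over the degrees of the Fock
space which uses weak approximation by compact module operators. They then
invoke the uniqueness of minimal dilations and locate the two defect spaces in
the model \cite[Lemmas 3.35--3.37]{MS05}.

The second strand, and the closest to this note, is the work of Dey, Gohm and
Haria \cite{DGH}. It contains the simplest treatment we know of the hard part
for row contractions, that is, for $E=\mathbb{C}^{d}$. They saw that
minimality is decided on a single wandering subspace. From a geometric lemma
about invariant subspaces and a computation in the model, they show that the
dilation is minimal exactly when the function has ``no constant directions''
\cite[Lemmas 2.1 and 2.2, Theorem 2.4, Proposition 2.5]{DGH}. This condition
is then compared with purity, and the theory of minimal isometric dilations
supplies the identification with the characteristic function. There are also
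approaches through Poisson kernels \cite{P06, MS09} and through de
Branges--Rovnyak spaces; see Martin and Sampat \cite{MaS} for a recent account
of the latter for row contractions.

The third strand supplies our point of view. We regard a characteristic
function as the angle operator between two isometric embeddings, and we
recover the model from their Gram matrix. This idea comes from Lax--Phillips
scattering and from the coordinate-free model of Nikolski and Vasyunin
\cite{NV}. Ball and Vinnikov \cite{BV} developed the scattering picture for row
contractions, together with its relation to unitary colligations \cite{Br}.

What we add is a direct passage from purity to the required unitary operator.
If $T$ is the model built from a predictable function $\Theta$ with constant
term $\Theta_{0}$, then one matrix entry $B$ of the model isometry satisfies
\[
B^{\ast}B=I-\tilde{T}^{\ast}\tilde{T}\qquad\text{and}\qquad
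BB^{\ast}=I-\Theta_{0}^{\ast}\Theta_{0}.
\]
These relations are familiar for unitary colligations, and here each takes one
line to check. By the second, $\Theta$ is pure exactly when $B$ has dense
range. By the first, $B$ is then the defect operator of $\tilde{T}$ up to a
unitary factor. Removing that factor turns the model isometry into the very
matrix from which the characteristic function of $T$ is defined. So we need no
minimality criterion, no uniqueness theorem for dilations, no intermediate
condition on $\Theta$ and no formula for the characteristic function.

Section 2 contains the definitions and two standard lemmas, with their proofs.
In Section 3 we construct the dilation and the model and prove the theorem; the
hard part is reduced to Lemma \ref{key} and Proposition \ref{recdil}. Section
4, which is not needed for the theorem, shows that the same argument applies
to representations that are not c.n.c.

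\section{Preliminaries}

\subsection{Correspondences and Representations}

Throughout, $M$ is a $W^{\ast}$-algebra and $E$ is a $W^{\ast}$-correspondence
over $M$, that is, a self-dual right Hilbert $C^{\ast}$-module over $M$ with a
normal left action $\varphi:M\rightarrow\mathcal{L}(E)$. By a \emph{module} we
mean a Hilbert space with a normal representation of $M$, not necessarily
faithful. A \emph{module map} is a bounded operator that respects the actions
of $M$. Adjoints and positive square roots of module maps are module maps, and
their kernels and closed ranges are modules.

If $X$ is a module, so is the Hilbert space $E\otimes X$, with inner product
$\langle\xi\otimes x,\eta\otimes y\rangle=\langle x,\langle\xi,\eta\rangle
y\rangle$ and action $\varphi(\cdot)\otimes I$. A module map $A:X\rightarrow Y$
gives a module map $I\otimes A:E\otimes X\rightarrow E\otimes Y$. This
operation preserves sums, products, adjoints and orthogonal decompositions.

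The formula $\tilde{T}(\xi\otimes h)=T(\xi)h$ is a bijection between the
completely contractive covariant representations $(T,\sigma)$ of $E$ on $H$
and the contractive module maps $\tilde{T}:E\otimes H\rightarrow H$, where $M$
acts on $H$ by $\sigma$ \cite[Lemma 2.5]{MS04}. We work with the second
description, suppress $\sigma$, and call $T$ a \emph{representation}. It is
\emph{isometric} if $\tilde{T}$ is an isometry. Its generalized powers
$\tilde{T}_{n}:E^{\otimes n}\otimes H\rightarrow H$ are given by
$\tilde{T}_{0}=I$ and $\tilde{T}_{n+1}=\tilde{T}_{n}(I\otimes\tilde{T})$. An
\emph{intertwiner} from $T$ to $T^{\prime}$ is a module map $A$ with
$AT(\xi)=T^{\prime}(\xi)A$ for all $\xi\in E$, or equivalently
$A\tilde{T}=\tilde{T}^{\prime}(I\otimes A)$. A unitary equivalence is a unitary
intertwiner.

Let $\F(E)$ be the Fock space of $E$. For a module $X$ and a module map $w$ we
abbreviate
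\[
\F X:=\F(E)\otimes X=X\oplus(E\otimes X)\oplus(E^{\otimes2}\otimes X)
\oplus\cdots,\qquad\F w:=I_{\F(E)}\otimes w.
\]
The space $\F X$ always carries the \emph{induced representation}
$S(\xi)z=\xi\otimes z$. Thus $\F X=X\oplus(E\otimes\F X)$, and $\tilde{S}$ is
the inclusion of the second summand.

\subsection{Characteristic Functions}

\begin{definition}
\label{charfn}A \emph{characteristic function} is a contractive intertwiner
$\Theta:\F\E_{1}\rightarrow\F\E_{2}$, where $\E_{1}$ and $\E_{2}$ are modules.
Put $\Theta_{0}:=P_{\E_{2}}\Theta|\E_{1}$ and
$\Delta_{\Theta}:=(I-\Theta^{\ast}\Theta)^{1/2}$.

\begin{enumerate}
\item[(i)] $\Theta$ is \emph{pure} if $I-\Theta_{0}^{\ast}\Theta_{0}$ is injective.

\item[(ii)] $\Theta$ is \emph{predictable} if $\overline{\Delta_{\Theta}
(\F\E_{1}\ominus\E_{1})}=\overline{\Delta_{\Theta}(\F\E_{1})}$.

\item[(iii)] $\Theta$ and $\Theta^{\prime}$ are \emph{isomorphic} if
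$\Theta^{\prime}(\F w_{1})=(\F w_{2})\Theta$ for some unitary module maps
$w_{i}:\E_{i}\rightarrow\E_{i}^{\prime}$.
\end{enumerate}
\end{definition}

Purity and predictability are evidently preserved by isomorphisms.

\begin{remark}
\rm In \cite{MS05} these operators are named by their Fourier transforms. Let
$\tau$ be a faithful normal representation of $M$ on a module $\mathcal{G}$
that contains $\E_{1}\oplus\E_{2}$, and let $q_{i}$ be the projection onto
$\E_{i}$. By \cite[Theorem 3.9]{MS04}, there is an isometric isomorphism
$\Xi\mapsto\check{\Xi}$ from the Hardy algebra $H^{\infty}(E^{\tau})$ of the
dual correspondence onto the algebra of all intertwiners of $\F\mathcal{G}$,
and it sends $q_{i}$ to $\F q_{i}$. So the contractions $\Xi=q_{2}\Xi q_{1}$ of
\cite[Definition 3.17]{MS05} correspond exactly to our operators
$\Theta=\check{\Xi}$. In \cite{MS05}, the model, isomorphism, purity and
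predictability are all defined in terms of $\check{\Xi}$, just as they are
here. The transform plays no role in our proofs.
\end{remark}

\subsection{Two Standard Lemmas}

The first lemma is a form of the polar decomposition. The second is the
elementary part of the Wold decomposition of \cite{MS99}.

\begin{lemma}
\label{gram}Let $A:X\rightarrow Y$ and $A^{\prime}:X\rightarrow Y^{\prime}$ be
module maps with dense ranges such that $A^{\ast}A=A^{\prime\ast}A^{\prime}$.
Then there is a unitary module map $w:Y\rightarrow Y^{\prime}$ with
$wA=A^{\prime}$. If the three spaces carry representations and $A$ and
$A^{\prime}$ are intertwiners, then so is $w$.
\end{lemma}

\begin{proof}
The map $Ax\mapsto A^{\prime}x$ is a well-defined isometry between dense
subspaces, and it has the asserted intertwining properties on $\ran A$. Extend
it by continuity.
\end{proof}

\begin{lemma}
\label{wold}Let $V$ be an isometric representation on $K$ and let
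$N:=\ker\tilde{V}^{\ast}$. The inclusion of $N$ in $K$ extends uniquely to an
intertwiner $W:\F N\rightarrow K$. Moreover, $W$ is an isometry,
$\ker W^{\ast}=\bigcap_{n}\ran\tilde{V}_{n}$, and $W^{\ast}$ is also an intertwiner.
\end{lemma}

\begin{proof}
We must set $W=\tilde{V}_{n}$ on $E^{\otimes n}\otimes N$. Tensor
$K=N\oplus\ran\tilde{V}$ with $E^{\otimes n}$ and apply the isometry
$\tilde{V}_{n}$ to get
\[
\ran\tilde{V}_{n}=\tilde{V}_{n}(E^{\otimes n}\otimes N)\oplus\ran\tilde{V}_{n+1}.
\]
Hence $W$ is an isometric intertwiner and $\ker W^{\ast}$ is as stated.
Finally, $\tilde{V}^{\ast}W=(I\otimes W)\tilde{S}^{\ast}$, because both sides
vanish on $N$ and both give $I\otimes W$ when multiplied on the right by
$\tilde{S}$. Taking adjoints, $W^{\ast}\tilde{V}=\tilde{S}(I\otimes W^{\ast})$.
\end{proof}

\section{Dilations, Models and the Model Theorem}

\subsection{Scattering Pairs}

The dilation of a representation and the model of a function are both objects
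of the following kind.

\begin{definition}
A \emph{scattering pair}, or simply a \emph{pair}, $(V,\Gamma)$ consists of an
isometric representation $V$ on a module $K$ and an isometric intertwiner
$\Gamma:\F\E\rightarrow K$, for some module $\E$. Let $N$ and $W$ be as in
Lemma \ref{wold}.

\begin{enumerate}
\item[(i)] The \emph{compression} of the pair is the representation $T$ on
$H:=\ker\Gamma^{\ast}$ given by $\tilde{T}:=P_{H}\tilde{V}|(E\otimes H)$.

\item[(ii)] The \emph{function} of the pair is the characteristic function
$W^{\ast}\Gamma:\F\E\rightarrow\F N$.

\item[(iii)] The pair is \emph{total} if $\ran W+\ran\Gamma$ is dense in $K$.
\end{enumerate}

\noindent An \emph{isomorphism} from $(V,\Gamma)$ to
$(V^{\prime},\Gamma^{\prime})$ is a unitary intertwiner
$\Phi:K\rightarrow K^{\prime}$ such that $\Phi\Gamma=\Gamma^{\prime}(\F w)$ for
some unitary module map $w:\E\rightarrow\E^{\prime}$.
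\end{definition}

An isomorphism $\Phi$ maps $H$ onto $H^{\prime}$. It also restricts to a
unitary module map $v:N\rightarrow N^{\prime}$, and $\Phi W=W^{\prime}(\F v)$
because these two intertwiners agree on $N$. Hence
$W^{\prime\ast}\Gamma^{\prime}(\F w)=(\F v)W^{\ast}\Gamma$. So \emph{isomorphic
pairs have unitarily equivalent compressions and isomorphic functions, and if
one is total, so is the other.}

\subsection{The Dilation of a Representation}

Let $T$ be a representation on $H$. Put
$\Delta:=(I-\tilde{T}^{\ast}\tilde{T})^{1/2}$, $\D:=\overline{\ran\Delta}$ and
$K_{T}:=H\oplus\F\D$. The isometric dilation of $T$ constructed in \cite{MS98}
is given by the matrix
\begin{equation}
\tilde{V}_{T}:=\begin{pmatrix}
\tilde{T} & 0\\
\Delta & 0\\
0 & I
\end{pmatrix}
:(E\otimes H)\oplus(E\otimes\F\D)\rightarrow H\oplus\D\oplus(E\otimes\F\D),
\label{dil}
\end{equation}
which is plainly an isometric module map. Let $\Gamma_{T}$ be the inclusion of
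$\F\D$ in $K_{T}$. Then $(V_{T},\Gamma_{T})$ is a pair with compression $T$. We
call it the \emph{dilation pair} of $T$. A unitary equivalence $U$ from $T$ to
$T^{\prime}$ gives the isomorphism $U\oplus\F w$ of their dilation pairs, where
$w=(I\otimes U)|\D$.

\begin{definition}
\label{thetaT}The \emph{characteristic function} $\Theta_{T}$ of $T$ is the
function of its dilation pair. The representation $T$ is \emph{c.n.c.} if its
dilation pair is total.
\end{definition}

\begin{remark}
\rm These are Definitions 3.10 and 3.5(ii) of \cite{MS05}, except that there
$\Theta_{T}$ is followed by $\F u$, where $u$ is a unitary module map from $N$
onto the closed range $\D_{\ast}$ of
$\Delta_{\ast}:=(I-\tilde{T}\tilde{T}^{\ast})^{1/2}$. That replaces
$\Theta_{T}$ by an isomorphic function, so it does not affect Theorem
\ref{main}. For completeness, $u$ arises as follows. By (\ref{dil}),
\[
\tilde{V}_{T}^{\ast}(h\oplus d\oplus z)=(\tilde{T}^{\ast}h+\Delta d)\oplus z.
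\]
So $\Vert P_{N}h\Vert=\Vert\Delta_{\ast}h\Vert$ for $h\in H$, and no non-zero
vector of $N$ is orthogonal to $H$. Lemma \ref{gram} gives $u$, with
$uP_{N}h=\Delta_{\ast}h$. The same formula shows that
$(\tilde{V}_{T})_{n}^{\ast}h=\tilde{T}_{n}^{\ast}h$. By Lemma \ref{wold},
therefore, $H\cap\ker W^{\ast}$ consists of the $h$ with
$\Vert\tilde{T}_{n}^{\ast}h\Vert=\Vert h\Vert$ for all $n$, and $T$ is c.n.c.
exactly when $0$ is the only such vector.
\end{remark}

\subsection{The Model of a Characteristic Function}

Let $\Theta:\F\E_{1}\rightarrow\F\E_{2}$ be a characteristic function and put
$\R_{\Theta}:=\overline{\ran\Delta_{\Theta}}$. From
$\Theta\tilde{S}=\tilde{S}(I\otimes\Theta)$ we get
$\tilde{S}^{\ast}\Delta_{\Theta}^{2}\tilde{S}=I\otimes\Delta_{\Theta}^{2}$. So
Lemma \ref{gram} gives an isometric representation $S_{\Theta}$ on
$\R_{\Theta}$ with
\[
\tilde{S}_{\Theta}(I\otimes\Delta_{\Theta})=\Delta_{\Theta}\tilde{S},\qquad
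\ran\tilde{S}_{\Theta}=\overline{\Delta_{\Theta}(\F\E_{1}\ominus\E_{1})}.
\]
Define
\[
K(\Theta):=\F\E_{2}\oplus\R_{\Theta},\qquad V_{\Theta}:=S\oplus S_{\Theta},
\qquad\Gamma_{\Theta}x:=\Theta x\oplus\Delta_{\Theta}x.
\]
Then $(V_{\Theta},\Gamma_{\Theta})$ is a pair, the \emph{model pair} of
$\Theta$. Its compression $T_{\Theta}$, which acts on
$H(\Theta):=K(\Theta)\ominus\ran\Gamma_{\Theta}$, is the \emph{canonical model}
of \cite[Definition 3.24]{MS05}. If $w_{1},w_{2}$ implement an isomorphism from
$\Theta$ to $\Theta^{\prime}$, then
$(\F w_{1})\Delta_{\Theta}=\Delta_{\Theta^{\prime}}(\F w_{1})$, and
$\F w_{2}\oplus(\F w_{1}|\R_{\Theta})$ is an isomorphism of the model pairs.

Let $J$ be the inclusion of $\F\E_{2}$ in $K(\Theta)$. By construction,
\begin{equation}
J^{\ast}\Gamma_{\Theta}=\Theta\qquad\text{and}\qquad
\overline{\ran J+\ran\Gamma_{\Theta}}=K(\Theta). \label{J}
\end{equation}
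Also, $\ker\tilde{V}_{\Theta}^{\ast}=\E_{2}\oplus\ker\tilde{S}_{\Theta}^{\ast}$,
and predictability says that $\tilde{S}_{\Theta}$ is onto. Thus
\begin{equation}
\Theta\text{ is predictable}\quad\Longleftrightarrow\quad
\ker\tilde{V}_{\Theta}^{\ast}=J\E_{2}. \label{pred}
\end{equation}

\subsection{Recognizing Dilations and Models}

All the objects in the theorem are now defined. The proof rests on the next lemma.

\begin{lemma}
\label{key}Let $(V,\Gamma)$ be a pair with compression $T$ and function
$\Theta$, and use $\Gamma$ to identify $K$ with $H\oplus\F\E$. Then
\begin{equation}
\tilde{V}=\begin{pmatrix}
\tilde{T} & 0\\
B & 0\\
0 & I
\end{pmatrix}
:(E\otimes H)\oplus(E\otimes\F\E)\rightarrow H\oplus\E\oplus(E\otimes\F\E),
\label{matrix}
\end{equation}
where the module map $B:E\otimes H\rightarrow\E$ satisfies
\begin{equation}
B^{\ast}B=I-\tilde{T}^{\ast}\tilde{T}\qquad\text{and}\qquad
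BB^{\ast}=I-\Theta_{0}^{\ast}\Theta_{0}. \label{two}
\end{equation}
\end{lemma}

\begin{proof}
The second column of (\ref{matrix}) says that $\Gamma$ is an intertwiner. Since
$\tilde{V}$ is an isometry, its first column is isometric and has range
orthogonal to that of the second. This gives the zero in the lower left corner
and the first equation in (\ref{two}). For $e\in\E$ we have
$\tilde{V}^{\ast}e=B^{\ast}e$ by (\ref{matrix}), and $P_{N}e=\Theta_{0}e$
because $W$ is the identity on $N$. Compressing
$\tilde{V}\tilde{V}^{\ast}+P_{N}=I$ to $\E$ therefore gives the second equation.
\end{proof}

\begin{proposition}
\label{recdil}The function of a dilation pair is pure. Conversely, a pair whose
function is pure is isomorphic to the dilation pair of its compression.
\end{proposition}

\begin{proof}
By the second equation in (\ref{two}), the function of a pair is pure if and
only if $B$ has dense range. In a dilation pair, $B$ is
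$\Delta:E\otimes H\rightarrow\D$, which has dense range. Conversely, suppose
that $B$ has dense range. Since $B^{\ast}B=\Delta^{2}$, Lemma \ref{gram} gives
a unitary module map $w:\E\rightarrow\D$ with $wB=\Delta$. Put
\[
\Phi:=I_{H}\oplus\F w=I_{H}\oplus w\oplus(I\otimes\F w).
\]
Then $\Phi\Gamma=\Gamma_{T}(\F w)$, and comparison of (\ref{matrix}) with
(\ref{dil}) shows that $\Phi\tilde{V}=\tilde{V}_{T}(I\otimes\Phi)$.
\end{proof}

The companion statement for models is the usual Gram matrix argument (cf.
\cite{NV}).

\begin{proposition}
\label{recmod}A total pair is isomorphic to the model pair of its function, and
that function is predictable.
\end{proposition}

\begin{proof}
Let $(V,\Gamma)$ be total and let $\Theta=W^{\ast}\Gamma$. By totality and
(\ref{J}), the row operators $(W\;\;\Gamma)$ and $(J\;\;\Gamma_{\Theta})$,
defined on $\F N\oplus\F\E$, are intertwiners with dense ranges. If $A$ is
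either of them, then
\[
A^{\ast}A=\begin{pmatrix}
I & \Theta\\
\Theta^{\ast} & I
\end{pmatrix}.
\]
Lemma \ref{gram} gives a unitary intertwiner $\Phi:K\rightarrow K(\Theta)$ with
$\Phi W=J$ and $\Phi\Gamma=\Gamma_{\Theta}$. This is the required isomorphism.
Moreover, $\ker\tilde{V}_{\Theta}^{\ast}=\Phi N=JN$, so $\Theta$ is predictable
by (\ref{pred}).
\end{proof}

\subsection{The Model Theorem}

\begin{theorem}[Muhly and Solel]
\label{main}Let $E$ be a $W^{\ast}$-correspondence over a $W^{\ast}$-algebra $M$.

\begin{enumerate}
\item[(i)] If $T$ is a c.n.c. representation of $E$, then $\Theta_{T}$ is pure
and predictable, and $T$ is unitarily equivalent to the canonical model
$T_{\Theta_{T}}$.

\item[(ii)] For c.n.c. representations $T$ and $T^{\prime}$, the functions
$\Theta_{T}$ and $\Theta_{T^{\prime}}$ are isomorphic if and only if $T$ and
$T^{\prime}$ are unitarily equivalent.

\item[(iii)] If $\Theta$ is a pure and predictable characteristic function,
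then $T_{\Theta}$ is c.n.c. and $\Theta_{T_{\Theta}}$ is isomorphic to $\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The dilation pair of $T$ is total, and it has compression $T$ and function
$\Theta_{T}$. By Proposition \ref{recdil}, $\Theta_{T}$ is pure. By Proposition
\ref{recmod}, $\Theta_{T}$ is predictable and the pair is isomorphic to the
model pair of $\Theta_{T}$. So the compressions $T$ and $T_{\Theta_{T}}$ are
unitarily equivalent.

(ii) Unitarily equivalent representations have isomorphic dilation pairs, and
hence isomorphic characteristic functions. Isomorphic functions have isomorphic
model pairs, and hence unitarily equivalent models. Now apply (i).

(iii) Consider the model pair of $\Theta$. By (\ref{pred}), its space $N$ is
$\E_{2}$, so $W=J$ by the uniqueness in Lemma \ref{wold}. By (\ref{J}), the
pair is total and its function is $\Theta$. Since $\Theta$ is pure, Proposition
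\ref{recdil} shows that the pair is isomorphic to the dilation pair of
$T_{\Theta}$. That dilation pair is therefore total, and its function is
isomorphic to $\Theta$.
\end{proof}

\section{A Complement: Arbitrary Representations}

Proposition \ref{recdil} does not assume totality, so it also gives a model for
representations that are not c.n.c. The characteristic function must then be
supplemented by a second invariant, as Ball and Vinnikov \cite{BV} did for
completely non-unitary row contractions.

\begin{definition}
A \emph{characteristic triple} $(\Theta,R,\Lambda)$ consists of a pure
characteristic function $\Theta:\F\E_{1}\rightarrow\F\E_{2}$, a representation
$R$ on a module $\R$ such that $\tilde{R}$ is unitary, and an intertwiner
$\Lambda:\F\E_{1}\rightarrow\R$ with
$\Lambda^{\ast}\Lambda=I-\Theta^{\ast}\Theta$. Its \emph{pair} is given by
$V=S\oplus R$ on $\F\E_{2}\oplus\R$ and $\Gamma x=\Theta x\oplus\Lambda x$. An
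\emph{isomorphism} of triples consists of $w_{1},w_{2}$ as in Definition
\ref{charfn}(iii) and a unitary intertwiner $w_{3}:\R\rightarrow\R^{\prime}$
with $w_{3}\Lambda=\Lambda^{\prime}(\F w_{1})$.
\end{definition}

\begin{theorem}
Assigning to a triple the compression $T$ of its pair gives a bijection from
the isomorphism classes of characteristic triples onto the unitary equivalence
classes of all representations of $E$. Moreover, $\Theta_{T}$ is isomorphic to
$\Theta$, and $T$ is c.n.c. if and only if $\Lambda$ has dense range.
\end{theorem}

\begin{proof}
In the pair of a triple, $N=\E_{2}$ and $W$ is the inclusion of $\F\E_{2}$. So
the pair has function $\Theta$, and it is total if and only if $\Lambda$ has
dense range. By Proposition \ref{recdil}, it is isomorphic to the dilation pair
of $T$. This proves the last sentence of the theorem. It also shows that two
triples give unitarily equivalent representations if and only if their pairs
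are isomorphic. An isomorphism $\Phi$ of these pairs satisfies
$\Phi W=W^{\prime}(\F v)$, so it has the form $\F v\oplus w_{3}$. For unitary
intertwiners of this form, the equation $\Phi\Gamma=\Gamma^{\prime}(\F w)$ says
precisely that $(w,v,w_{3})$ is an isomorphism of triples. Hence the map on
classes is well defined and injective.

Now let $T$ be any representation and consider its dilation pair. By Lemma
\ref{wold}, $\R:=\ker W^{\ast}$ is invariant under $V_{T}$. If $R$ is the
restriction, then $k\mapsto W^{\ast}k\oplus(I-WW^{\ast})k$ is a unitary
intertwiner from $V_{T}$ to $S\oplus R$. It maps $N=\ker\tilde{V}_{T}^{\ast}$
onto $N\oplus0$, so $\ker\tilde{R}^{\ast}=0$ and $\tilde{R}$ is unitary. Since
$\Theta_{T}$ is pure, $(\Theta_{T},R,(I-WW^{\ast})\Gamma_{T})$ is a
characteristic triple, and its pair is isomorphic to the dilation pair of $T$.
Hence the map is surjective.
\end{proof}

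\begin{conclremarks}
\rm\hfill

\begin{enumerate}
\item[(i)] The two hypotheses in Theorem \ref{main}(iii) are each used once.
Predictability identifies $\E_{2}$ with $\ker\tilde{V}_{\Theta}^{\ast}$, and
purity identifies $\E_{1}$ with $\D$. The minimality of $V_{\Theta}$
\cite[Lemma 3.35]{MS05} is now a consequence of the proof: the unitary $\Phi$
of Proposition \ref{recdil} fixes $H(\Theta)$ and carries $V_{\Theta}$ to the
minimal dilation (\ref{dil}).

\item[(ii)] The proofs use neither the self-duality of $E$ nor any weak
topology. With characteristic functions understood as in Definition
\ref{charfn}, and with the word ``normal'' omitted, they apply unchanged to
$C^{\ast}$-correspondences.
\end{enumerate}
\end{conclremarks}

\end{document}
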